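\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Every closed surface is a limit of\\ smooth polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
G\"unther, Jiang, and Pottmann introduced a projectively invariant notion of smoothness for polyhedral surfaces. They asked whether every smooth surface can be approximated by smooth polyhedral surfaces, possibly even by simplicial ones. We answer both questions affirmatively for all closed orientable surfaces immersed in Euclidean space. Our approximations converge together with their tangent planes, and the positive and negative parts of their Gaussian curvature converge separately. The same cannot be achieved for parabolic curves, because every negatively curved region of a closed smooth polyhedral surface turns out to be an annulus. We also remove the global hypotheses from the projective duality theorem for smooth polyhedral surfaces.

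\medskip\noindent
\textbf{2020 Mathematics Subject Classification:} 52B70; 53A05.

\medskip\noindent
\textbf{Keywords:} Discrete differential geometry, polyhedral surface, Gauss image, approximation, parabolic curve, projective duality.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}

A curved glass skin built from flat panels is judged largely by its reflections, and these are governed by the Gauss image of the mesh. This observation led G\"unther, Jiang, and Pottmann \cite{GJP} to call a polyhedral surface smooth if the Gauss images of its vertex stars are star-shaped and fit together properly around each face. The conditions are restrictive, and refining a given mesh does not make them hold. So which shapes can be built from smooth polyhedral surfaces at all?

\subsection{Prior work}

In \cite{GJP}, the vertex stars and faces of smooth polyhedral surfaces are classified, and smoothness is shown to be invariant under collineations. It is also shown to be invariant under correlations, provided that the curvature has one sign, that some finite point lies on no tangent plane, and that no tangent plane is sent to infinity. These results rest on the study of vertex stars by Banchoff and G\"unther \cite{BG} and are related to the non-crossing reciprocal frameworks of Orden et al.\ \cite{ORSSSW}. Section~5 of \cite{GJP} asks whether every surface can be approximated by smooth polyhedral or even smooth simplicial surfaces, and whether the discrete objects of the theory converge. The numerical optimization of meshes toward smoothness is treated in \cite{JGWP,PKDWP}, and the convergence of general meshes in \cite{HPW}. We are not aware of an earlier general existence theorem.

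Several ideas from differential geometry enter our arguments. The signed number of cusps of the Gauss map on the boundary of a hyperbolic region is twice the Euler characteristic of that region, see \cite{BGM,KU}. For maps between surfaces without any geometric constraint, maps having only folds were constructed by Eliashberg \cite{E}. Changing second derivatives by fast corrugations of small amplitude is in the spirit of Nash \cite{N}. Finally, closed asymptotic curves on negatively curved graphs were found by Kovaleva and by Arnold. We refer to Ghomi and Raffaelli \cite{GR} for their history and for the device of closing up a curve with a positive weight.

\subsection{Contributions and overview}

Our main result is Theorem~\ref{th:main}. Every closed oriented surface $S$ immersed in $\R^3$ is a $C^1$-limit of smooth simplicial surfaces, which are embedded if $S$ is. No assumption on the curvature or on the genus is needed. Moreover, the positive and negative parts of the discrete Gaussian curvature converge weakly to those of $S$. The total absolute curvature thus tends to that of $S$, which is the smallest possible limit.

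In Section~\ref{sec:criteria}, we reduce smoothness of simplicial surfaces to sign conditions. In Section~\ref{sec:creased}, we replace $S$ by a piecewise smooth surface whose negative curvature is concentrated on closed creases and on thin ruled strips around closed asymptotic curves. This surface is triangulated in Section~\ref{sec:approx}.

Section~\ref{sec:negative} shows what cannot be improved. By Theorem~\ref{th:annulus}, all negatively curved regions of a closed smooth polyhedral surface are annuli. Consequently, there is a nonempty open set of surfaces for which no approximating sequence has converging parabolic curves.

Section~\ref{sec:dual} strengthens the duality theorem of \cite{GJP}. Theorem~\ref{th:dual} states that the dual of any smooth polyhedral surface, under any correlation, is smooth away from the parabolic curves.

\section{Smooth vertex stars and faces}\label{sec:criteria}

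We recall the definition of smoothness and derive two criteria for simplicial surfaces. Numbers of statements in \cite{GJP} refer to the arXiv version.

\subsection{Notation}

A polyhedral surface $P$ is connected, oriented, and immersed in $\R^3$. Its faces are simple planar polygons without straight angles, and adjacent faces are not coplanar. We write $\nn_f$ for the unit normal of a face $f$ and $\alpha_{\vv,f}$ for its angle at a vertex $\vv$. An interior vertex is called \emph{positive} or \emph{negative} according to the sign of $K(\vv)=2\pi-\sum_f\alpha_{\vv,f}$. Joining the normals of consecutive faces around $\vv$ by shortest arcs gives the \emph{Gauss image} $g(\vv)$. If this is a simple polygon in an open hemisphere, then $g(\vv)$ also denotes the region it bounds there, and $\hat\alpha_{\vv,f}$ is its interior angle at $\nn_f$.

\begin{definition}[{\cite[Section 3.4]{GJP}}]
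The surface $P$ is \emph{smooth} if the following holds.
\begin{enumerate}
\item[(S1)] At every interior vertex, $K(\vv)\ne0$, and $g(\vv)$ is a simple polygon in an open hemisphere that is star-shaped with respect to an interior point.
\item[(S2)] Every face $f$ with only interior vertices is of one of two kinds. Either it is \emph{pure}: its vertices have the same sign, $\sum_\vv\hat\alpha_{\vv,f}=2\pi$, and $f$ is star-shaped with respect to an interior point. Or it is \emph{mixed}: the sign changes along exactly two edges, $\sum_\vv\operatorname{sign}K(\vv)\,\hat\alpha_{\vv,f}=0$, and no negative vertex lies in the convex hull of the positive ones.
\end{enumerate}
\end{definition}

The star centers of $g(\vv)$ are the normals of the \emph{discrete tangent planes} at $\vv$. The star centers of a pure face are its \emph{points of contact}. A \emph{discrete parabolic curve} crosses a mixed face between the two edges where the sign changes.

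Consider the graph of a continuous, piecewise smooth function, with normals pointing upward. A curve across which the derivative jumps is a \emph{valley} if the transversal derivative increases and a \emph{ridge} if it decreases. This depends only on the oriented surface. In particular, every interior edge of $P$ is a valley or a ridge.

We use the following known facts.
\begin{enumerate}
\item[(F1)] $K(\vv)$ is the algebraic area of $g(\vv)$. So a simple Gauss image in an open hemisphere is positively oriented if $K(\vv)>0$ and negatively oriented if $K(\vv)<0$. In the latter case, no generic height function has a local extremum at $\vv$ \cite{BG}.
\item[(F2)] Let $\vv$ satisfy (S1). If $\vv$ is positive, then it is a convex corner and $\hat\alpha_{\vv,f}=\pi-\alpha_{\vv,f}$. If $\vv$ is negative, then
\begin{equation}\label{eq:four}
\sum_f(\pi+\alpha_{\vv,f}-\hat\alpha_{\vv,f})=4\pi .
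\end{equation}
For negative $\vv$ and $\alpha_{\vv,f}<\pi$, we have $\hat\alpha_{\vv,f}=\alpha_{\vv,f}$ if the two edges of $f$ at $\vv$ are a ridge and a valley, and $\hat\alpha_{\vv,f}=\pi+\alpha_{\vv,f}$ otherwise \cite[Lemma~1, Theorem~3]{GJP}.
\end{enumerate}

\subsection{Criteria for simplicial surfaces}

Let $J$ be the counterclockwise rotation of the plane by $\pi/2$.

\begin{lemma}\label{lem:vertex}
Let the star of $\vv$ consist of triangles and be a graph over a horizontal plane.
\begin{enumerate}
\item[(i)] If the edges at $\vv$ are all valleys or all ridges, then $\vv$ is positive and satisfies \textup{(S1)}.
\item[(ii)] Suppose that the edges around $\vv$ switch between ridge and valley exactly four times. Suppose also that there is a non-vertical plane $E$ through $\vv$ such that the other endpoints of the ridges lie strictly above $E$ and those of the valleys strictly below. Then $\vv$ is negative and satisfies \textup{(S1)}.
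\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the star is the graph of a convex or concave function. So $\vv$ is a convex corner and $g(\vv)$ is a convex polygon.

In case (ii), let $\vv=0$ and let the star be the graph of $u$. The Gauss image is the central projection of the polygon of the points $(-\nabla u,1)$. Subtracting a linear function from $u$ only translates this polygon, so we may assume that $E$ is horizontal. Let $x_i$ be the projections of the neighbors of $\vv$ in counterclockwise order, and let $p_i$ be the gradient of $u$ on the triangle $0,x_i,x_{i+1}$. Then $p_i-p_{i-1}=\omega_iJx_i$, where $\omega_i>0$ for valleys and $\omega_i<0$ for ridges. Hence
\[
\det(p_{i-1},p_i)=\omega_i\langle p_{i-1},x_i\rangle=\omega_iu(x_i)<0,
\]
and the polygon of the $p_i$ turns strictly clockwise around the origin.

Now move a pair $(x,p)$ once around the star. Alternately, $x$ runs from $x_i$ to $x_{i+1}$ while $p=p_i$, and $p$ runs from $p_i$ to $p_{i+1}$ while $x=x_{i+1}$. The difference $\arg x-\arg p$ increases strictly, and $\langle p,x\rangle=u(x)$ vanishes exactly four times. So this difference grows by $4\pi$, and $\arg p$ decreases by $2\pi$. Thus $g(\vv)$ is simple, star-shaped with respect to the normal of $E$, and negatively oriented. By (F1), $K(\vv)<0$.
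\end{proof}

\begin{lemma}\label{lem:face}
Let the vertices of a triangular face satisfy \textup{(S1)}. If at least two of them are positive, or if the face has both a ridge and a valley among its sides, then it satisfies \textup{(S2)}.
\end{lemma}

\begin{proof}
Only the angle sums need to be checked, and we use (F2). Let $\alpha_1,\alpha_2,\alpha_3$ be the angles of the triangle. If the first two vertices are positive, then all sides are of the same type, and these vertices contribute $(\pi-\alpha_1)+(\pi-\alpha_2)=\pi+\alpha_3$. The third angle is $\pi-\alpha_3$ or $\pi+\alpha_3$, according as the third vertex is positive or negative. If both types of sides occur, then they meet at two vertices, say the first two. These are negative and contribute $\alpha_1+\alpha_2=\pi-\alpha_3$. The third angle is as before. In all four cases, the sum has the required value.
\end{proof}

\section{Creased surfaces}\label{sec:creased}

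In this section, we approximate a given surface by one that is easy to triangulate. After fixing notation in Section~\ref{sec:cups}, we separate the convex from the concave parts in Section~\ref{sec:strips} and concentrate the remaining negative curvature on closed curves in Section~\ref{sec:convexify}.

\subsection{Cups, caps, and twisted strips}\label{sec:cups}

Let $S$ be a closed, connected, oriented $C^\infty$ surface immersed in $\R^3$. Let $N$ be its unit normal, $\II$ its second fundamental form, $H$ its mean curvature, and $K_S$ its Gaussian curvature. We write $a^\pm=\max(\pm a,0)$.

For a small, continuous, piecewise smooth function $u$ on $S$, the \emph{normal graph} $S_u$ is parametrized by $x\mapsto x+u(x)N(x)$. We put $\|u\|=\sup|u|+\sup|du|$. Differentiating twice shows that the second fundamental form of $S_u$ is a positive multiple of
\[
B_u=\nabla^2u+R(x,u,du),
\]
where $R$ is smooth and $R(x,0,0)=\II$. Therefore,
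\begin{equation}\label{eq:B}
B_{u+\psi}=B_u+\nabla^2\psi+O(\|\psi\|).
\end{equation}
In a fixed chart, $\nabla^2\psi$ may be replaced here by the matrix of second partial derivatives. The curvature form of $S_u$ is $(1+O(\|u\|))\det B_u\,dA$.

\begin{definition}
A \emph{cup} is a compact surface with positive definite second fundamental form, and a \emph{cap} is one with negative definite form. A \emph{twisted strip} is a ruled annulus $(1-s)b(t)+sc(t)$, $0\le s\le1$, of negative Gaussian curvature whose second fundamental form is positive on $b'$ along $s=0$ and negative on $c'$ along $s=1$. We call $b$ its \emph{positive} and $c$ its \emph{negative} boundary curve.

A normal graph $S_u$ is \emph{creased} if finitely many disjoint smooth simple closed curves, the \emph{creases}, cut it into cups, caps, and twisted strips, each smooth up to its boundary, and if every crease is of one of the following kinds:
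\begin{itemize}
\item a ridge with a cup on one side and, on the other side, a cup or the positive boundary of a twisted strip;
\item a valley with a cap on one side and, on the other side, a cap or the negative boundary of a twisted strip.
\end{itemize}
\end{definition}

Reversing the normal exchanges cups with caps and ridges with valleys. We will therefore usually treat only one of the two cases.

\subsection{Insertion of twisted strips}\label{sec:strips}

We first construct a periodic model on the cylinder $\Sigma=(\R/2\pi\Z)\times\R$ with coordinates $(x,y)$.

\begin{lemma}\label{lem:model}
There are a number $Y>0$, a decomposition of $\Sigma$ into a compact annulus $A\subset\{|y|<Y\}$ and two closed half-cylinders $\Sigma_\pm\supset\{\pm y\ge Y\}$, and a continuous function $U$, smooth on each of the three parts, with the following properties.
\begin{enumerate}
\item[(i)] The graph of $U$ over $A$ is a twisted strip, with positive boundary over $\partial\Sigma_+$ and negative boundary over $\partial\Sigma_-$.
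\item[(ii)] The graph has a ridge over $\partial\Sigma_+$ and a valley over $\partial\Sigma_-$. On $\Sigma_\pm$, the form $\pm D^2U$ is positive definite along the boundary and has a positive eigenvalue wherever $|y|\le Y$.
\item[(iii)] For $\pm y\ge Y$, the function $\pm U$ is a convex function of $y$ alone, and it is affine for $\pm y\ge Y+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve
\[
\gamma(t)=\bigl(t-\tfrac32\sin2t,\ \sin t\bigr),\qquad t\in\R/2\pi\Z,
\]
is regular and closed in $\Sigma$. Two distinct parameters with the same $y$-coordinate can be written as $t$ and $\pi-t$ with $|t|<\pi/2$. Their $x$-coordinates differ by $r+3\sin r$, where $r=\pi-2t\in(0,2\pi)$. This number lies strictly between $0$ and $2\pi$, so $\gamma$ is simple.

The weight $\tau(t)=3+2\cos2t$ is positive and satisfies $\int_0^{2\pi}\tau\gamma'\,dt=0$. So $p'=\tau J\gamma'$ has a periodic solution $p$. Since $\int_0^{2\pi}\gamma'\,dt\neq0$, we can add a constant vector to $p$ so that $z'=\langle p,\gamma'\rangle$ has a periodic solution as well. Choose a periodic vector field $\nu$ with $\det(\gamma',\nu)>0$ and put
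\[
\Gamma=(\gamma,z),\qquad V=(\nu,\langle p,\nu\rangle),\qquad F(t,s)=\Gamma(t)+sV(t).
\]
The vector $(-p,1)$ is orthogonal to $\Gamma'$ and $V$. Its products with $\Gamma''$ and $V'$ are $\langle p',\gamma'\rangle=0$ and $\langle p',\nu\rangle>0$. Hence
\[
\Gamma''=a\Gamma'+\kappa V,\qquad \beta:=\det(\Gamma',V,V')>0,
\]
where $\kappa\not\equiv0$ because $\gamma$ is not straight. In particular, $F$ has negative curvature. Its second fundamental form on $F_t$ has the sign of
\[
\det(F_t,F_s,F_{tt})=sm+O(s^2),\qquad m=\det(V',V,\Gamma'')+\det(\Gamma',V,V'').
\]

We adjust $\nu$ so that $m>0$. Replacing $V$ by $V+\mu(t)\Gamma'$ preserves $\beta$ and adds to $m$ the term
\[
\mu\det(V',\Gamma',\Gamma'')+\mu\det(\Gamma',V,\Gamma''')=2\mu\kappa\beta .
\]
Taking for $\mu$ a large multiple of $\kappa$, we make the mean value of $m/\beta$ positive. Next, replacing $V$ by $e^{\rho(t)}V$ changes $m/\beta$ into $m/\beta+2\rho'$. For a suitable periodic $\rho$, this is a positive constant. For small $s_0$, the part $|s|\le s_0$ of $F$ is then a twisted strip and a graph over an annulus $A$. Its positive boundary $s=s_0$ lies on the upper side of $\gamma$. This gives (i).

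Let $U_0$ be a smooth, compactly supported function on $\Sigma$ that describes the strip over $A$. By the Schoenflies theorem, there is a function $\varphi\ge0$ on $\Sigma_+$ without critical points that vanishes exactly on $\partial\Sigma_+$ and equals $y$ for large $y$. On $\Sigma_+$, put
\[
U=U_0+\theta(\varphi),\qquad \theta(r)=\frac{e^{\Lambda r}-1}{\Lambda}-(1+\sigma)r,\qquad 0<\sigma<1 .
\]
Since $\theta(0)=0$ and $\theta'(0)=-\sigma$, we get a ridge over $\partial\Sigma_+$. Moreover,
\[
D^2U=D^2U_0+\theta'D^2\varphi+\theta''d\varphi^2,\qquad |\theta'|\le e^{\Lambda\varphi},\qquad\theta''=\Lambda e^{\Lambda\varphi}.
\]
For small $\sigma$, this form is positive on the tangent of $\partial\Sigma_+$, independently of $\Lambda$. For large $\Lambda$, it is then positive definite along $\partial\Sigma_+$ and positive on $\nabla\varphi$ throughout $\Sigma_+$. Choose $Y$ so large that $U=\theta(y)$ for $y\ge Y$, and cut off $\theta''$ between $Y$ and $Y+1$. The construction on $\Sigma_-$ is symmetric.
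\end{proof}

We call $S$ \emph{generic} if $\II$ vanishes nowhere and $0$ is a regular value of $H$. The two equations $\II=0$ and $H=0$ have codimension three and one in the space of $2$-jets. By the jet transversality theorem, an arbitrarily $C^\infty$-small perturbation makes $S$ generic.

\begin{lemma}\label{lem:insert}
Let $S$ be generic and $\eta>0$. There are a function $u$ with $\|u\|<\eta$ and a decomposition of $S$ into disjoint annuli and two disjoint compact, possibly empty subsurfaces $S_\pm$, such that $u$ is smooth on each part and the following holds.
\begin{enumerate}
\item[(i)] Over each annulus, $S_u$ is a twisted strip with rulings shorter than $\eta$. Its positive boundary is a ridge over $\partial S_+$, and its negative boundary is a valley over $\partial S_-$.
\item[(ii)] On $S_\pm$, the form $\pm B_u$ has a positive eigenvalue everywhere and is positive definite along the boundary.
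\item[(iii)] $\int_{S_+\cup S_-}(\det B_u)^+\,dA<\int_SK_S^+\,dA+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{H=0\}$ consists of finitely many disjoint closed curves, and $K_S<0$ on them. On $\{\pm H\ge0\}$, the largest eigenvalue of $\pm\II$ has a positive lower bound. We set $u=0$ away from the curves and treat each curve separately.

Let $X(x,y)$ be Fermi coordinates along such a curve, where $x$ is arc length modulo the total length $L$ and $H$ has the sign of $y$. Fix a cutoff function $\chi(y)$ that is supported in this chart and equals $1$ near $y=0$. For a large integer $k$, put
\[
\varepsilon=\frac{L}{2\pi k},\qquad\delta=\varepsilon^{3/4},\qquad u(x,y)=\delta\varepsilon\,\chi(y)\,U(x/\varepsilon,y/\varepsilon).
\]
The rescaled copy of $A$ is our annulus, and $S_\pm$ is the side corresponding to $\Sigma_\pm$ and to $\pm H>0$. We have $\|u\|=O(\delta)$. By \eqref{eq:B} and Lemma~\ref{lem:model}~(iii),
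\[
B_u=\begin{cases}\II+(\delta/\varepsilon)D^2U+O(\delta)&\text{for }|y|\le(Y+1)\varepsilon,\\ \II+O(\delta)&\text{elsewhere.}\end{cases}
\]
For $|y|\le Y\varepsilon$, claim (ii) follows from Lemma~\ref{lem:model}~(ii) because $\delta/\varepsilon\to\infty$. For $\pm y\ge Y\varepsilon$, it follows from $\pm B_u\ge\pm\II-O(\delta)$. The zone $|y|\le(Y+1)\varepsilon$ has area $O(\varepsilon)$ and contributes $O(\delta^2/\varepsilon)=O(\varepsilon^{1/2})$ to the integral in (iii). This proves (iii).

Over the annulus, $S_u$ is the image of the model strip under
\[
\Psi(x,y,z)=X(\varepsilon x,\varepsilon y)+\delta\varepsilon z\,N(\varepsilon x,\varepsilon y).
\]
We replace it by the ruled surface that joins corresponding points of the two image boundary curves. Let $\Psi_0$ be the first-order Taylor approximation of $\Psi$ at a point $(x_0,0,0)$. For bounded $y$ and $z$, the second derivatives of $\Psi$ are $O(\varepsilon^2)$, whereas the inverse of $D\Psi_0$ is $O(1/(\delta\varepsilon))$. Since $\varepsilon/\delta\to0$, the map $\Psi_0^{-1}\Psi$ tends to the identity in $C^2$ on any ball of fixed radius around $(x_0,0,0)$, uniformly in $x_0$.

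Being a twisted strip, with a ridge and a valley on its boundary, is expressed by strict inequalities in the $2$-jets of the boundary curves and in the adjacent tangent planes. These inequalities are affinely invariant, so they persist for large $k$. Furthermore, the new strip is the image under $\Psi$ of the graph of a function $C^1$-close to $U$ on the same annulus. Hence we still have $\|u\|=O(\delta)$, and (i) holds.
\end{proof}

\subsection{Concentration of negative curvature on closed ridges}\label{sec:convexify}

\begin{lemma}\label{lem:convexify}
Let $u$ be smooth and small on a compact subsurface $M\subset S$. Suppose that $B_u$ has a positive eigenvalue everywhere and is positive definite along $\partial M$. For every $\eta>0$, there is a function $\tilde u$ with $\|\tilde u-u\|<\eta$ and $\tilde u=u$ near $\partial M$, whose normal graph consists of cups that meet in finitely many disjoint smooth simple closed ridges, and
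\[
\int_M\det B_{\tilde u}\,dA<\int_M(\det B_u)^+\,dA+\eta .
\]
\end{lemma}

\begin{proof}
Write $\Phi(u)=\int_M(\det B_u)^+dA$. Cover the compact set where $B_u$ is not positive definite by open sets $O_1,\dots,O_m$ as follows. The closure of $O_j$ lies in the interior of a closed coordinate rectangle $Q_j\subset\operatorname{int}M$, with coordinates $(x,y)$ such that $B_u(\partial_x,\partial_x)>0$ on $Q_j$. We construct functions $u_0=u,u_1,\dots,u_m=\tilde u$, each smooth except for finitely many disjoint closed ridges, such that
\begin{enumerate}
\item[(a)] $B_{u_j}$ is positive definite on both sides of every ridge and on the compact set $M_j=M\setminus(O_{j+1}\cup\dots\cup O_m)$;
\item[(b)] $B_{u_j}(\partial_x,\partial_x)>0$ on $Q_i$, in the coordinates of $Q_i$, for all $i>j$;
\item[(c)] $\|u_j-u_{j-1}\|<\eta/m$ and $\Phi(u_j)<\Phi(u_{j-1})+\eta/m$.
\end{enumerate}
We pass from $u_{j-1}$ to $u_j$ in three steps, all supported in $Q_j$ and away from the old ridges. Each step adds to the form $B$ a positive semidefinite term and an arbitrarily small error. So strict inequalities already established on compact sets are preserved.

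\emph{Step 1: corrugation.} Let $B=B_{u_{j-1}}$. The points of $\overline{O_j}$ where $B$ is not positive definite form a compact set that avoids the ridges. Let $0\le\chi\le1$ be a cutoff function that equals $1$ near this set and whose support lies in the interior of $Q_j$ and avoids the ridges. Put $a=B(\partial_x,\partial_x)$, and let $\Delta$ be the determinant of $B$ in the coordinates. For small $\sigma>0$, choose a smooth function $\mu_0$ near the support of $\chi$ with
\[
\Delta^-/a<\mu_0<\Delta^-/a+\sigma,
\]
and put $\mu=\chi\mu_0$. The form $B+\mu\,dy^2$ has determinant $\Delta+a\mu\le\Delta^++a\sigma$. It is positive definite where $\chi=1$, and hence on all of $M_j$.

Let $w$ be the $1$-periodic function with $w(y)=y(y-1)/2$ on $[0,1]$. For large $n$, we add the function $\mu(x,y)\,n^{-2}w(ny)$, which has norm $O(1/n)$. By \eqref{eq:B}, the new form is $B+\mu\,dy^2+O(1/n)$ off the lines $ny\in\Z$. So it is positive definite on $M_j$, and $\Phi$ increases arbitrarily little. Across these lines, the $y$-derivative jumps by $-\mu/n\le0$. The jumps occur on finitely many disjoint closed horizontal segments in the interior of $Q_j$. We can choose these segments to avoid the old ridges and to have their endpoints outside the support of $\mu$.

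\emph{Step 2: convexity along the segments.} Let $I\subset\{y=y_0\}$ be one of the segments. The current form is positive on $\partial_x$. So there is a constant $C$ such that adding $C\,dy^2$ makes it positive definite on both sides of $I$. Given $\sigma'>0$, there is a smooth, compactly supported function $\zeta$ with $\zeta''(0)=1$ and $\zeta''\ge-\sigma'$. To obtain it, integrate a sufficiently narrow bump of height one twice and multiply by a fixed cutoff function. We add
\[
C\chi_1(x)\,r^2\zeta\bigl((y-y_0)/r\bigr),
\]
where $0\le\chi_1\le1$ equals $1$ on $I$ and is supported on a slightly longer segment. This function has norm $O(r)$ and changes the form by $C\chi_1\zeta''dy^2+O(r)$. We first choose $\sigma'$ so that $C\sigma'$ is small, and then $r$ small. The form becomes positive definite along $I$ and decreases arbitrarily little elsewhere. As $r\to0$, it stays bounded and is changed only on a set of area $O(r)$. So $\Phi$ changes by $O(r)$.

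\emph{Step 3: closing up.} The segments now have pairwise disjoint open neighborhoods that avoid the old ridges and on which the form is positive definite. In the neighborhood of $I$, choose a smooth simple closed curve containing $I$, for instance the boundary of a thin disk attached to one side of $I$. Subtract a small positive multiple of the distance to this curve, cut off inside a thin tubular neighborhood. This perturbation is arbitrarily $C^2$-small on either side of the curve, and it turns the entire curve into a ridge.

The result is $u_j$. Since $M_m=M$, the function $u_m$ has the required properties.
\end{proof}

Applying Lemma~\ref{lem:convexify} on $S_+$, and with the opposite normal on $S_-$, we obtain the following.

\begin{proposition}\label{prop:creased}
Let $S$ be generic and $\eta>0$. There is a creased surface $S_u$ with $\|u\|<\eta$ and with rulings shorter than $\eta$ whose cups and caps have total Gaussian curvature less than $\int_SK_S^+\,dA+\eta$.
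\end{proposition}

\section{Approximation by smooth simplicial surfaces}\label{sec:approx}

We now triangulate creased surfaces and then pass to the limit.

\subsection{Triangulation of creased surfaces}

On cups, we use lower convex hulls, as in the lifting construction of Delaunay triangulations \cite{ES}. On twisted strips, we use the pattern of Sch\"onhardt's twisted prism \cite{Sch}.

\begin{proposition}\label{prop:triangulate}
Let $\eta>0$ be sufficiently small, depending on $S$. Let $S_u$ be a creased surface with $\|u\|<\eta$ and with rulings shorter than $\eta$. Then there is a smooth simplicial surface $P=S_{u'}$ with edges shorter than $2\eta$ and $\|u'\|\le C_S\eta$, where $C_S$ depends only on $S$. The sum of $K(\vv)$ over its positive vertices exceeds the total curvature of the cups and caps by at most $\eta$.
\end{proposition}

\begin{proof}
Parametrize every crease regularly by $t\in\R/2\pi\Z$, using the parameter of the twisted strip if the crease bounds one. For a large integer $k$, put $h=2\pi/k$ and $r=\sqrt h$, and place \emph{sample points} on the creases at $t\in h\Z$. Constants in $O(h)$ and $O(r)$ may depend on $S_u$, which stays fixed while $h\to0$.

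\emph{Cups and caps.} Extend a cup $C$ to a slightly larger cup $C'$. To the samples on $\partial C$, add finitely many samples in $C'$ at distance at least $r$ from $\partial C$, such that every point of $C'$ is within $2r$ of a sample. We choose them in general position, so that four nearby samples are never coplanar if at most two of them lie on $\partial C$.

Each point of $C$ has a neighborhood of fixed size in $C'$ that is the graph of a uniformly convex function. Consider the lower convex hull of the samples in this neighborhood. If a plane through a sample makes an angle $d$ with the tangent plane there, then a nearby disk of the graph, of radius comparable to $d$, lies below it. So the supporting planes of the hull near $C$ are $O(r)$-close to tangent planes and cut off parts of diameter $O(r)$. It follows that the faces near $C$ have diameter $O(r)$ and do not depend on the neighborhood. They fit together to a locally convex polyhedral surface, and every sample near $C$ is a vertex of it.

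If a plane is close to the tangent plane at a point of $\partial C$, then the height of $\partial C$ above this plane is a strictly convex function of $t$ near that point. Thus a supporting plane contains at most two boundary samples, and if it contains two, they are consecutive. In particular, all faces are triangles and all edges are valleys. Conversely, two consecutive boundary samples lie on a plane that is $O(h)$-close to the tangent plane. This plane cuts off a part of diameter $O(h)=o(r)$, and the other boundary samples lie strictly above it. So the two samples span an edge.

These edges form closed polygons that are $O(h^2)$-close to $\partial C$. They bound a triangulated surface $P_C$ homeomorphic to $C$. By what we have shown, every triangle of $P_C$ has an interior vertex. Every boundary vertex is joined to its two neighbors on the boundary and otherwise only to interior vertices, of which there is at least one. Caps are treated in the same way.

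\emph{Twisted strips.} With $b_i=b(ih)$ and $c_i=c(ih)$, we use the triangles $b_ib_{i+1}c_{i+1}$ and $b_ic_{i+1}c_i$. Their planes are $O(h)$-close to the tangent planes of the strip at $b_i$ and at $c_i$, respectively.

\emph{Gluing.} The pieces form a closed simplicial surface $P$. For small $h$, its edges are shorter than $2\eta$, and its oriented normals differ from $N$ by at most a constant multiple of $\eta$, with a constant depending only on $S$. So the projection to $S$ along the normals is an orientation-preserving diffeomorphism on each triangle, and hence a branched covering. It is homotopic to a homeomorphism, so it has degree one and is a homeomorphism itself. Thus $P=S_{u'}$ with $\|u'\|\le C_S\eta$. Each vertex star is a graph over the corresponding tangent plane of $S$, which we regard as horizontal.

\emph{Vertices.} The interior vertices of cups and caps are positive and satisfy (S1) by Lemma~\ref{lem:vertex}~(i). By symmetry, it remains to consider a sample $b_i$ on a ridge crease. The triangles on either side of the edges $b_ib_{i\pm1}$ are $O(r)$-close to the tangent planes of the two pieces at $b_i$. The angle between these planes is bounded below, so both edges are ridges. The neighbors of $b_i$ in the interior of an adjacent cup have distance at least $r$ from the crease and $O(r)$ from $b_i$. So they lie strictly below a plane $E$ through the tangent line of the crease, provided that on the side of the cup, $E$ lies above its tangent plane by an angle bounded away from zero.

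Suppose that there are cups on both sides, and let $E$ be the graph of the mean of the two affine functions describing their tangent planes. Then all neighbors in the interiors of the cups lie below $E$. The height of the crease above either tangent plane has a positive second derivative at $b_i$, and so does its height above $E$. Hence $b_{i\pm1}$ lie above $E$. The two ridges separate two nonempty groups of valleys, and Lemma~\ref{lem:vertex}~(ii) applies.

Now suppose that one side is a twisted strip, with tangent plane $E_0$ at $b_i$. This plane contains $c_i$. As the strip has negative curvature, $c'(ih)$ has a vertical component $\lambda$ relative to $E_0$ that is bounded away from zero. So for every plane $O(h)$-close to $E_0$,
\begin{equation}\label{eq:twist}
(\text{height of }c_{i+1})-(\text{height of }c_i)=\lambda h+O(h^2).
\end{equation}
Let $\lambda>0$. Applying \eqref{eq:twist} to the plane of $b_{i-1}b_ic_i$ shows that $b_ic_i$ is a valley. Applying it to the plane of $b_ib_{i+1}c_{i+1}$ shows that $b_ic_{i+1}$ is a ridge. Let $E$ be spanned by the tangent line of the crease at $b_i$ and the midpoint of $c_ic_{i+1}$. It is $O(h)$-close to $E_0$, so $c_{i+1}$ lies above $E$ and $c_i$ below. If $\lambda<0$, the roles of $c_i$ and $c_{i+1}$ are exchanged.

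In both cases, the neighbors in the interior of the cup lie below $E$. The points $b_{i\pm1}$ lie above $E$ because $b$ is the positive boundary curve. In cyclic order, the edges at $b_i$ are the ridge to $b_{i+1}$, one ridge and one valley in some order, the ridge to $b_{i-1}$, and a nonempty group of valleys. There are exactly four switches, and Lemma~\ref{lem:vertex}~(ii) applies again.

\emph{Faces.} A triangle in a cup either has two positive vertices, or it has one ridge on the crease and two valleys. Caps are symmetric. Every triangle in a twisted strip has a ridge and a valley. By Lemma~\ref{lem:face}, $P$ is smooth.

\emph{Curvature.} The positive vertices are exactly the interior vertices of the cups and caps. Let $\vv$ be such a vertex in a cup $C$, and let $\xi$ be interior to $g(\vv)$. There is a unique point $q\in C'$ within $O(r)$ of $\vv$ with normal $\xi$. The point $q$ determines $\vv$ as the only sample near $q$ that minimizes $\langle\xi,\cdot\rangle$. So the interiors of the $g(\vv)$ are the Gauss images of pairwise disjoint subsets of an $O(r)$-neighborhood of $C$. The sum of their areas $K(\vv)$ is therefore at most the total curvature of $C$ plus $O(r)$.
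\end{proof}

\subsection{Convergence of curvature and the main theorem}

\begin{definition}
Polyhedral surfaces $P_k$ \emph{converge in $C^1$} to $S$ if $P_k=S_{u_k}$ with $\|u_k\|\to0$ and the diameters of their faces tend to zero uniformly. We identify $P_k$ with $S$ along the normals and define the measures
\[
\KK_k^\pm=\sum_{\vv\in P_k}K(\vv)^\pm\,\delta_\vv .
\]
\end{definition}

For such a sequence, the face normals converge uniformly to $N$. If the $P_k$ are smooth, then each $g(\vv)$ lies in a small spherical disk around $N(\vv)$. So all discrete tangent planes converge uniformly as well.

\begin{lemma}\label{lem:lower}
Let smooth polyhedral surfaces $P_k$ converge in $C^1$ to $S$. Let $D\subset S$ be a closed disk on which $N$ is injective and $\pm K_S>0$. Then every neighborhood $W$ of $D$ satisfies $\liminf\KK_k^\pm(W)\ge\int_D|K_S|\,dA$.
\end{lemma}

\begin{proof}
Take a dual cell decomposition of $P_k$. Let $G_k$ be a continuous map to the unit sphere that sends the dual vertex of $f$ to $\nn_f$ and the dual cell of $\vv$ homeomorphically onto $g(\vv)$, respecting the boundary arcs. By (F1), it has local degree $\operatorname{sign}K(\vv)$ on this cell. Moreover, $G_k\to N$ uniformly. Given a compact set $Z\subset N(\operatorname{int}D)$, the degree of $G_k|_D$ at all points of $Z$ is therefore $\pm1$ for large $k$. Up to finitely many arcs, $Z$ is then covered by the Gauss images of vertices in $W$ of the given sign. Hence $\KK_k^\pm(W)$ is at least the area of $Z$.
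\end{proof}

\begin{theorem}\label{th:main}
Let $S$ be a closed, connected, oriented $C^\infty$ surface immersed in $\R^3$. Then there are smooth simplicial surfaces $P_k$ that converge in $C^1$ to $S$ such that
\[
\KK_k^+\to K_S^+\,dA\qquad\text{and}\qquad\KK_k^-\to K_S^-\,dA
\]
weakly. In particular, $\sum_{\vv\in P_k}|K(\vv)|\to\int_S|K_S|\,dA$. If $S$ is embedded, then the $P_k$ are embedded and isotopic to $S$.
\end{theorem}

\begin{proof}
Choose generic surfaces $S_k$ that converge smoothly to $S$. Apply Propositions~\ref{prop:creased} and~\ref{prop:triangulate} to $S_k$ with sufficiently small $\eta_k\to0$. The resulting smooth simplicial surfaces are also normal graphs over $S$. They converge in $C^1$ to $S$, and
\[
\limsup\KK_k^+(S)\le\int_SK_S^+\,dA .
\]
By the smooth and the discrete Gauss--Bonnet theorem, $\KK_k^+(S)-\KK_k^-(S)=\int_SK_S\,dA$. So the analogous bound holds for $\KK_k^-$.

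Let $\KK^\pm$ be a weak limit of a subsequence of $\KK_k^\pm$. By Lemma~\ref{lem:lower}, $\KK^\pm(D)\ge\int_DK_S^\pm\,dA$ for all small closed disks $D$ in $\{\pm K_S>0\}$. The Vitali covering theorem gives $\KK^\pm\ge K_S^\pm\,dA$, and the bound on the total mass forces equality. Finally, small normal graphs over an embedded surface are embedded and isotopic to it.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:lower}, no sequence of smooth polyhedral surfaces converging in $C^1$ to $S$ has a smaller limit of total absolute curvature. The theorem also provides approximations of compact orientable surfaces with boundary. Such a surface is part of a closed immersed one, namely the smoothed boundary of a thin one-sided thickening, and we can cut $P_k$ along polygons near the given boundary.
\end{remark}

\section{Regions of negative curvature}\label{sec:negative}

The surfaces in Theorem~\ref{th:main} have positive vertices, of small total curvature, in places where $K_S<0$. We now show that this is unavoidable in general, even with arbitrary polygonal faces.

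Let $P$ be a closed smooth polyhedral surface. In each mixed face, draw a simple arc between the two edges where the sign changes, with matching endpoints in adjacent faces. These arcs, the discrete parabolic curves, cut $P$ into \emph{positive} and \emph{negative regions}. The topology of the regions does not depend on the choice of the arcs.

\begin{theorem}\label{th:annulus}
Every negative region of a closed smooth polyhedral surface is an annulus.
\end{theorem}

\begin{proof}
A negative region retracts onto the complex of its $n_0$ vertices, its $n_1$ edges with two negative endpoints, and its $n_2$ pure faces. We sum the quantity $\pi+\alpha_{\vv,f}-\hat\alpha_{\vv,f}$ over all vertices $\vv$ of the region and all faces $f$ at $\vv$. By \eqref{eq:four}, the result is $4\pi n_0$.

On the other hand, a pure face with $n$ vertices contributes
\[
n\pi+(n-2)\pi-2\pi=2\pi n-4\pi .
\]
Consider a mixed face with $n_-$ negative and $n_+$ positive vertices. By (S2) and (F2), the sum of $\hat\alpha_{\vv,f}$ over its negative vertices equals the sum of $\pi-\alpha_{\vv,f}$ over its positive vertices. So it contributes
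\[
n_-\pi+(n_-+n_+-2)\pi-n_+\pi=2\pi(n_--1).
\]
Thus each face contributes $2\pi$ for each of its edges with two negative endpoints, minus $4\pi$ if it is pure. We obtain $4\pi n_0=4\pi n_1-4\pi n_2$, so the region has Euler characteristic zero.

A generic height function attains its maximum at a vertex, which is positive by (F1). Hence the region is not all of $P$. It is a compact, connected, orientable surface with nonempty boundary and Euler characteristic zero, that is, an annulus.
\end{proof}

In the light of the cusp count in \cite{BGM,KU}, smooth polyhedral surfaces thus behave like surfaces whose Gauss maps have folds but no cusps. We can now answer the convergence question of \cite{GJP} for tangent planes and parabolic curves.

\begin{corollary}\label{cor:convergence}
Let $S$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item[(i)] There are smooth simplicial surfaces that converge uniformly to $S$ but whose discrete tangent planes do not converge to those of $S$.
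\item[(ii)] Suppose that there is a compact connected subsurface $M\subset\{K_S<0\}$ such that three components of $S\setminus M$ contain points with $K_S>0$. Then, for every sequence of smooth polyhedral surfaces converging in $C^1$ to $S$, the discrete parabolic curves accumulate at a point where $K_S\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose smooth functions $u_k\to0$ uniformly with $|du_k|=1$ at a fixed point. Approximate $S_{u_k}$ sufficiently well by means of Theorem~\ref{th:main}.

(ii) Choose a closed disk in $\{K_S>0\}$ in each of the three components. If the claim fails, then for large $k$ the discrete parabolic curves miss $M$ and the three disks. By Lemma~\ref{lem:lower}, $M$ then lies in a negative region and the disks lie in positive regions. By Theorem~\ref{th:annulus}, the complement of that negative region has at most two components. They are disjoint from $M$, so they cannot meet three components of $S\setminus M$. This is a contradiction.
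\end{proof}

The hypothesis of (ii) is open in the $C^2$-topology. It is satisfied after adding two small bumps to a saddle-shaped part of any closed surface.

\section{Projective duality}\label{sec:dual}

We conclude by removing the global assumptions from \cite[Theorems~12 and~14]{GJP}. Consider polyhedral surfaces in $\R P^3$ each of whose faces lies in some affine chart. By \cite[Theorem~11]{GJP}, collineations that send no point of a smooth polyhedral surface to infinity preserve smoothness, discrete tangent planes, and points of contact, and the proof shows that they preserve the sign of curvature. Applied to a small neighborhood of a single vertex or face, this makes all these notions independent of the chart.

The dual $P^*$ of a smooth polyhedral surface $P$ lies in the space of planes. Its vertex $f^*$ is the plane of the face $f$. Its face $\vv^*$ consists of the planes through the interior vertex $\vv$ whose normals lie in $g(\vv)$. This is a planar polygon projectively equivalent to $g(\vv)$. The image of $P$ under any correlation is a projective copy of $P^*$.

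\begin{theorem}\label{th:dual}
Let $P$ be any smooth polyhedral surface in $\R P^3$.
\begin{enumerate}
\item[(i)] If $f$ is pure, then the star of $f^*$ is embedded near $f^*$ and satisfies \textup{(S1)}, and $f^*$ has the same sign as the vertices of $f$. The discrete tangent planes at $f^*$ are dual to the points of contact of $f$.
\item[(ii)] If all faces at $\vv$ are pure, then $\vv^*$ is a pure face in the sense of \textup{(S2)}. Its points of contact are dual to the discrete tangent planes at $\vv$.
\end{enumerate}
In particular, if the curvature of $P$ has one sign, then the dual of $P$ under every correlation is smooth and has curvature of the same sign.
\end{theorem}

\begin{proof}
Given affine coordinates $(x,z)\in\R^2\times\R$, we use $(\xi,\zeta)$ as coordinates of the plane $z=\langle\xi,x\rangle+\zeta$. The point $(x,z)$ is then dual to the plane $\zeta=z-\langle\xi,x\rangle$, whose gradient is $-x$.

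(i) Choose the coordinates such that $f\subset\{z=0\}$ with upward normal, so that $f^*=0$. Let $\vv=(x_\vv,0)$ be a vertex of $f$. Near $f^*$, the face $\vv^*$ is the graph of $\xi\mapsto-\langle\xi,x_\vv\rangle$ over the set of those $\xi$ for which the direction $(-\xi,1)$ lies in $g(\vv)$. This set is a sector of angle $\hat\alpha_{\vv,f}$, and the sectors of consecutive vertices share a ray. By (F1), as $\vv$ runs counterclockwise around $f$, the sectors follow each other counterclockwise if the vertices are positive and clockwise if they are negative. Their angles add up to $2\pi$, so they tile a neighborhood of the origin.

Near $f^*$, the star is therefore the graph of a piecewise linear function with gradients $-x_\vv$. Its Gauss image is the central projection of the polygon with vertices $(x_\vv,1)$, which is a copy of $f$. So it is simple, lies in an open hemisphere, and has the same star centers as $f$. It is positively oriented exactly if the vertices of $f$ are positive. Now (F1) gives the sign of $K(f^*)$.

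(ii) By (i), all vertices of $\vv^*$ have the sign of $\vv$. The polygon $\vv^*$ has the same star centers as $g(\vv)$. It remains to compute the angle sum. Since $g(\vv)$ lies in an open hemisphere, we can choose coordinates such that $\vv=0$ and $P$ is a graph near $\vv$ \cite[Proposition~4]{GJP}. Then $\vv^*$ lies in the horizontal plane $\zeta=0$ of the dual chart. By (i), the region $g(f^*)$ consists of the normals of the planes dual to the points of $f$. Its angle at the normal of $\vv^*$ thus equals the angle at the origin of the vertical projection of $f$. These angles add up to $2\pi$ because $P$ is a graph near $\vv$.
\end{proof}

\begin{remark}
At a mixed face, the sectors in the proof of (i) reverse their direction at the two edges where the sign changes. So $P^*$ folds back along the dual edges, in analogy with the cuspidal edge that is dual to a smooth parabolic curve.
\end{remark}

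\section{Future research}

Our results leave the following questions open.
\begin{itemize}
\item For which closed surfaces can the discrete parabolic curves be made to converge? Corollary~\ref{cor:convergence} gives only an obstruction. Can every compact orientable surface with boundary and $K_S<0$ be approximated using negative vertices only?
\item We make no claim about discrete asymptotic directions. Can the approximations be chosen so that these converge as well?
\item Our construction gives no useful bound on the number of faces. Do $O(1/\varepsilon)$ faces suffice for distance $\varepsilon$, as they do without the requirement of smoothness?
\end{itemize}

\end{document}
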